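\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\curl}{curl}
\newcommand{\II}{\mathrm{II}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof that curl eigenvalues are generically simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greilhuber and Kepplinger that, under any real Lagrangian boundary condition, the nonzero eigenvalues of curl on a generic smoothly bounded domain in $\mathbb R^3$ are simple. The new observation is that an eigenvalue which stays multiple under all small deformations forces every boundary point to be umbilic. This follows from Green's formula, and the argument does not depend on the topology of the boundary.
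\end{abstract}

\maketitle

\section{Introduction}

We study the eigenvalue problem
\[
  \curl u=\lambda u
\]
for vector fields tangent to the boundary of a smoothly bounded domain $D\subset\mathbb R^3$, that is, a bounded connected open set with $C^\infty$ boundary. Its solutions are the linear force-free fields of plasma physics. Yoshida and Giga \cite{YG} made the problem self-adjoint by imposing zero-flux conditions, and Hiptmair, Kotiuga and Tordeux \cite{HKT} placed these conditions in a family indexed by Lagrangian subspaces.

For the Dirichlet Laplacian, simplicity of the spectrum on a generic domain goes back to Micheletti \cite{Mi} and Uhlenbeck \cite{Uh}. The corresponding theorem for curl is due to Greilhuber and Kepplinger \cite{GK}. The purpose of this note is to prove it more simply.

\subsection{The setup}

Vector fields take values in $\mathbb C^3$. The products $a\cdot b$ and $a\times b$ are always \emph{complex bilinear}, and the $L^2$ inner product is $\langle a,b\rangle=\int_D a\cdot\bar b$. We write $\nu$ for the outward unit normal and $L^2_\partial(D)$ for the orthogonal complement of the closed subspace $\nabla H^1(D)$ of $L^2(D,\mathbb C^3)$. Its elements are the weakly divergence-free fields tangent to $\partial D$.

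If $a\in H^1$ and $\curl a\in L^2_\partial(D)$, then the $1$-form dual to $a$ restricts to a closed form on $\partial D$, whose cohomology class we denote by $[a]$. Let $L\subset H^1_{dR}(\partial D,\mathbb R)$ be Lagrangian for the pairing $\int_{\partial D}\alpha\wedge\beta$. We use the same letter for its complexification. The operator $\curl_L$ acts in $L^2_\partial(D)$ with domain
\[
  \{u\in L^2_\partial(D)\cap H^1:\ \curl u\in L^2_\partial(D),\ [u]\in L\}.
\]
Let $\mathcal X(D)$ be the space of smooth embeddings $\Phi:\bar D\to\mathbb R^3$ with the $C^\infty$ topology. Each $\Phi$ determines a domain $D_\Phi=\Phi(D)$ and a Lagrangian $L_\Phi=(\Phi^{-1})^*L$.

\subsection{Statement of the result}

\begin{theorem}[Greilhuber--Kepplinger {\cite[Theorem 1.1]{GK}}]\label{thm:main}
For every smoothly bounded domain $D_0\subset\mathbb R^3$ and every Lagrangian $L\subset H^1_{dR}(\partial D_0,\mathbb R)$, the embeddings $\Phi$ for which all nonzero eigenvalues of $\curl_{L_\Phi}$ are simple form a comeagre subset of $\mathcal X(D_0)$.
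\end{theorem}

The word ``nonzero'' is absent from the statement in \cite{GK}, but the proof given there also concerns the nonzero eigenvalues. It cannot be dropped: the dimension of the kernel is independent of $\Phi$ and may exceed one (Remark~\ref{rem:kernel}).

Both proofs begin by supposing that an eigenvalue stays multiple on an open set of domains. Greilhuber and Kepplinger deduce from their Hadamard rule that two real orthonormal eigenfields $u,v$ are then orthogonal and of equal length at every boundary point. Thus $v=\pm\nu\times u$ on $\partial D$. They show that the boundary traces are harmonic and that the sign is constant on each boundary component. For connected boundary, Green's formula then gives a contradiction. For disconnected boundary the signs may differ, and they use multi-parameter analytic families of domains, Sard's theorem, a Cauchy--Kovalevskaya theorem for curl, and a dimension count for the integral surfaces of a plane field.

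We replace everything after the first boundary constraint by one more differentiation. For $w=u+iv$, the constraint reads $w\cdot w=0$ on $\partial D$. Move the boundary with normal speed $f$, and let $w'$ be the derivative of $w$. Differentiating the constraint gives
\[
  w\cdot w'=f\,\II(w,w)\quad\text{on }\partial D,
\]
where $\II$ is the second fundamental form. Since $w\times\nu=\pm iw$, the left side is, up to the factor $\pm i$, the boundary integrand in Green's formula for $w'$ and $w$. This eliminates $w'$ and leaves $\int_{\partial D}\pm f\,\II(w,w)\,d\sigma=0$. The signs are now harmless, because $f$ is arbitrary. It follows that $\partial D$ is totally umbilic, which cannot be true of an open set of domains. The argument needs only smooth one-parameter families of eigenfields, and these come from a compact operator on a fixed space.

Several ingredients are borrowed. The Baire category scheme is classical; see for instance \cite{Al}. Identities \eqref{eq:first} and \eqref{eq:second} below are a bilinear version of the Hadamard computation in \cite{GK}, and the constraint $w\cdot w=0$ is the one found there. Transporting fields as $2$-forms is standard in the study of helicity \cite{CDGT,Ge} and is also used in \cite{GK}. The idea of differentiating a boundary constraint again appears in Henry's book \cite{He} and in the work of Chitour, Kateb and Long \cite{CKL} on the Stokes operator. There, too, the obstruction is a pair of orthogonal tangent fields, and it is excluded through asymptotics of Dirichlet-to-Neumann operators. Finally, the right side of \eqref{eq:third} occurs, for a real eigenfield, in the second variation formula of Peralta-Salas and Wan \cite{PW}. What is new here is the elimination of $w'$ and the resulting umbilicity.

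\subsection{Organization of this paper}

Section~\ref{sec:prelim} states the standard facts that we quote; no result of \cite{GK} is among them. Section~\ref{sec:dependence} constructs smooth families of eigenfields, and Section~\ref{sec:identities} differentiates them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:generic}.

\section{Preliminaries}\label{sec:prelim}

For $a,b\in H^1(D,\mathbb C^3)$, Green's formula reads
\begin{equation}\label{eq:green}
  \omega(a,b):=\int_{\partial D}(a\times b)\cdot\nu\,d\sigma
  =\int_D\big(b\cdot\curl a-a\cdot\curl b\big).
\end{equation}
The boundary integral is the integral of the wedge product of the dual $1$-forms. Since $L$ is the complexification of a real Lagrangian,
\begin{equation}\label{eq:lagrangian}
  \omega(a,b)=0\quad\text{whenever }[a],[b]\in L.
\end{equation}

Besides the Sobolev and Rellich embedding theorems and the analyticity of solutions of the Helmholtz equation, we use three known results.

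\begin{enumerate}[label=(\Alph*)]
\item\label{A} \emph{Regularity} \cite[Corollary 2.15]{ABDG}. Let $s\ge0$ be an integer. If $u\in L^2_\partial(D)$ and $\curl u\in H^s$, then $u\in H^{s+1}$ and
$\|u\|_{H^{s+1}}\le C_s(\|u\|_{L^2}+\|\curl u\|_{H^s})$.

\item\label{B} \emph{Self-adjointness} \cite[Section 6]{HKT}. The operator $\curl_L$ is self-adjoint. (The operator of \cite{HKT} acts in all of $L^2$. It annihilates gradients, and $\curl_L$ is its part in their orthogonal complement.)

\item\label{C} \emph{Riesz projections} \cite[III.6, IV.3]{Ka}. Let $T_0$ be a compact operator on a complex Banach space. Let $\Gamma$ be a circle which avoids the spectrum of $T_0$ and has $0$ in its exterior. Then $\Gamma$ avoids the spectrum of every compact $T$ close to $T_0$ in norm, and
\[
  P(T)=\frac1{2\pi i}\int_\Gamma(\zeta-T)^{-1}\,d\zeta
\]
is a projection onto the sum of the generalized eigenspaces for the eigenvalues inside $\Gamma$. It depends smoothly on $T$ and has constant finite rank.
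\end{enumerate}
By \ref{A} and \ref{B}, $\curl_L$ has compact resolvent and its eigenfields are smooth on $\bar D$.

For $\Phi\in\mathcal X(D_0)$, the homeomorphism $\Psi\mapsto\Psi\circ\Phi$ from $\mathcal X(D_\Phi)$ to $\mathcal X(D_0)$ respects the associated domains and Lagrangians. Local statements therefore need only be proved near the identity embedding of an arbitrary domain.

\section{Smooth dependence of eigenfields}\label{sec:dependence}

Given a smooth real vector field $X$ on $\bar D$, we write $\Phi_t=\id+tX$ and $D_t=\Phi_t(D)$ for small $t$. A family of fields $u_t$ on $D_t$ is called \emph{smooth} if $t\mapsto u_t\circ\Phi_t$ is a smooth curve in $C^2(\bar D,\mathbb C^3)$.

\begin{lemma}\label{lem:dependence}
Let $I\subset\mathbb R\setminus\{0\}$ be a compact interval of positive length whose endpoints are not eigenvalues of $\curl_L$. Let $E_I(\Phi)$ be the sum of the eigenspaces of $\curl_{L_\Phi}$ for the eigenvalues in $I$.
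\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\Phi$ near $\id$ in $\mathcal X(D)$, the endpoints of $I$ are not eigenvalues of $\curl_{L_\Phi}$, and $\dim E_I(\Phi)$ is constant.
\item For every $X$, each real orthonormal pair $u,v\in E_I(\id)$ extends to a smooth family of real orthonormal pairs $u_t,v_t\in E_I(\Phi_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the orthogonal complement of $\nabla H^1(D)\oplus\ker\curl_L$ in $L^2$, and let $\Pi$ be the orthogonal projection onto $W$. Since $\curl_L$ is self-adjoint with compact resolvent, its range is $W$, and its part in $W$ has a bounded self-adjoint inverse $K:W\to W$.

For $a\in H^4$, the field $a-\Pi a$ is a gradient plus an element of $\ker\curl_L$. Hence $\curl\Pi a=\curl a$, so $\Pi$ is bounded on $H^4$ by \ref{A}. Moreover $[a-\Pi a]\in L$. Consequently, for $a\in H^4$ and $c\in L^2_\partial(D)$,
\begin{equation}\label{eq:inverse}
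  \curl a=c\ \text{ and }\ [a]\in L
  \quad\Longleftrightarrow\quad
  c\in W\ \text{ and }\ \Pi a=Kc.
\end{equation}
We work in $Y=W\cap H^4$ with the $H^4$ norm, which embeds in $C^2(\bar D,\mathbb C^3)$. By \ref{A}, $K$ maps $Y$ boundedly into $W\cap H^5$, so it is compact on $Y$.

Let $\Phi$ be close to $\id$. A field $u$ on $D_\Phi$ can be pulled back as a $1$-form or as a $2$-form, giving
\[
  \Phi^*u=(d\Phi)^T(u\circ\Phi)\qquad\text{and}\qquad
  \Phi^\#u=\det(d\Phi)\,(d\Phi)^{-1}(u\circ\Phi).
\]
These are related by $\Phi^*u=G_\Phi\Phi^\#u$, where $G_\Phi=(d\Phi)^Td\Phi/\det d\Phi$ is symmetric and positive definite. Pullback commutes with the exterior derivative and with restriction to the boundary. Hence $\curl\Phi^*u=\Phi^\#\curl u$, and $\Phi^\#$ maps $L^2_\partial(D_\Phi)$ onto $L^2_\partial(D)$. In terms of $b=\Phi^\#u$, the equation $\curl_{L_\Phi}u=\lambda u$ thus becomes
\[
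  b\in L^2_\partial(D)\cap H^4,\qquad \curl(G_\Phi b)=\lambda b,\qquad [G_\Phi b]\in L.
\]
For $\lambda\ne0$, this is equivalent by \eqref{eq:inverse} to $b\in Y$ and $\Pi G_\Phi b=\lambda Kb$.

The operator $\Pi G_\Phi:Y\to Y$ is norm-continuous in $\Phi$, smooth in $t$ along $\Phi_t$, and equal to the identity at $\Phi=\id$. So for $\Phi$ near $\id$ we can define the compact operator
\[
  T_\Phi=(\Pi G_\Phi)^{-1}K:Y\to Y,
\]
which depends on $\Phi$ and $t$ in the same way. We have shown that $\Phi^\#$ identifies the $\lambda$-eigenspace of $\curl_{L_\Phi}$ with the $\lambda^{-1}$-eigenspace of $T_\Phi$. For $b,c\in Y$ we have $\langle G_\Phi T_\Phi b,c\rangle=\langle Kb,c\rangle$. Hence $T_\Phi$ is symmetric for the inner product $\langle G_\Phi\,\cdot\,,\cdot\,\rangle$, so its eigenvalues are real and it has no nontrivial Jordan blocks.

Apply \ref{C} to the circle with diameter $\{\lambda^{-1}:\lambda\in I\}$. The range of $P(T_\Phi)$ is $\Phi^\#E_I(\Phi)$, and (a) follows. Since $L$ is real, $T_\Phi$ and $P(T_\Phi)$ commute with complex conjugation. To obtain (b), apply $(\Phi_t^\#)^{-1}P(T_{\Phi_t})$ to $u$ and $v$, and orthonormalize in $L^2(D_t)$ by the Gram--Schmidt process.
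\end{proof}

\section{The variational identities}\label{sec:identities}

We write $\partial_a$ for the derivative in the direction $a$, extended complex linearly in $a$. For complex tangent vectors $a,b$ of $\partial D$, put $\II(a,b)=a\cdot\partial_b\nu$. A boundary point is \emph{umbilic} if $\II$ is a multiple of the induced metric there. We will twice use the elementary identity
\begin{equation}\label{eq:skew}
  b\cdot\partial_aw-a\cdot\partial_bw=(\curl w\times a)\cdot b.
\end{equation}

\begin{lemma}\label{lem:identities}
Suppose that $X=f\nu$ on $\partial D$. Let $w_t$ be a smooth family of eigenfields of $\curl_{L_{\Phi_t}}$ with eigenvalues $\lambda_t$. Write $w,\lambda$ for their values at $t=0$, and $w',\lambda'$ for their $t$-derivatives at $t=0$, with $w'$ taken at a fixed point of space. Then
\begin{align}
  \omega(w',w)&=\lambda'\int_Dw\cdot w,\label{eq:first}\\
  \omega(w',w)&=-\lambda\int_{\partial D}f\,w\cdot w\,d\sigma,\label{eq:second}\\
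  \frac12\,\frac{d}{dt}\Big|_{t=0}(w_t\cdot w_t)\circ\Phi_t
  &=w\cdot w'-f\,\II(w,w)\quad\text{on }\partial D.\label{eq:third}
\end{align}
\end{lemma}

\begin{proof}
The function $\lambda_t=\langle\curl w_t,w_t\rangle/\langle w_t,w_t\rangle$ is smooth, and the field $w'=\frac{d}{dt}\big|_{t=0}(w_t\circ\Phi_t)-\partial_Xw$ is $C^1$ on $\bar D$. Differentiating the eigenvalue equation gives $\curl w'=\lambda w'+\lambda'w$. Inserting this in \eqref{eq:green} proves \eqref{eq:first}.

Both $[\Phi_t^*w_t]$ and $[w]$ lie in $L$, so $\omega(\Phi_t^*w_t,w)=0$ for all $t$ by \eqref{eq:lagrangian}. By the chain rule and \eqref{eq:skew},
\[
  \frac{d}{dt}\Big|_{t=0}\Phi_t^*w_t
  =w'+\partial_Xw+(dX)^Tw
  =w'+\nabla(X\cdot w)+\lambda\,w\times X.
\]
The function $X\cdot w$ vanishes on $\partial D$, so its gradient is normal there and does not contribute to $\omega$. Also $\big((w\times f\nu)\times w\big)\cdot\nu=f\,w\cdot w$, since $w\cdot\nu=0$. This proves \eqref{eq:second}.

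The left side of \eqref{eq:third} equals $w\cdot w'+f\,w\cdot\partial_\nu w$. As $\curl w=\lambda w$, identity \eqref{eq:skew} gives $w\cdot\partial_\nu w=\nu\cdot\partial_ww$. Differentiating $w\cdot\nu=0$ in the tangent direction $w$ gives $\nu\cdot\partial_ww=-\II(w,w)$. This proves \eqref{eq:third}.
\end{proof}

\section{Generic simplicity}\label{sec:generic}

For a compact interval $I\subset\mathbb R\setminus\{0\}$, let $\mathcal B_I$ be the set of $\Phi\in\mathcal X(D_0)$ such that $\curl_{L_\Phi}$ has exactly one eigenvalue in $I$, and this eigenvalue is multiple and is not an endpoint of $I$.

\begin{proposition}\label{prop:umbilic}
If $\Phi$ is an interior point of $\mathcal B_I$, then every point of $\partial D_\Phi$ is umbilic.
\end{proposition}

\begin{proof}
Put $D=D_\Phi$ and let $\lambda$ be the eigenvalue in $I$. Since the Lagrangian is real, we can choose real orthonormal $\lambda$-eigenfields $u,v$. The eigenfield $w=u+iv$ satisfies
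\[
  w\cdot w=|u|^2-|v|^2+2i\,u\cdot v,\qquad\text{so}\qquad\int_Dw\cdot w=0.
\]
Given $f\in C^\infty(\partial D,\mathbb R)$, extend $f\nu$ to a smooth field $X$ on $\bar D$, and let $w_t=u_t+iv_t$ with $u_t,v_t$ as in Lemma~\ref{lem:dependence}(b). For small $t$, the embedding $\Phi_t\circ\Phi$ is again an interior point of $\mathcal B_I$. In particular $I$ still contains only one eigenvalue, so $w_t$ is an eigenfield and Lemma~\ref{lem:identities} applies. By \eqref{eq:first},
\begin{equation}\label{eq:zero}
  \omega(w',w)=0.
\end{equation}
We use this equation twice.

\smallskip
\textbf{Step 1: $w\cdot w=0$ on $\partial D$.}
By \eqref{eq:zero} and \eqref{eq:second}, we have $\lambda\int_{\partial D}f\,w\cdot w\,d\sigma=0$. The claim follows because $\lambda\ne0$ and $f$ is arbitrary.

\smallskip
\textbf{Step 2: every point of $S=\{x\in\partial D:w(x)\neq0\}$ is umbilic.}
Step 1 holds for every real orthonormal pair of eigenfields with eigenvalue in $I$, at every interior point of $\mathcal B_I$. Hence $w_t\cdot w_t=0$ on $\partial D_t$ for all small $t$, and \eqref{eq:third} gives
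\[
  w\cdot w'=f\,\II(w,w)\quad\text{on }\partial D.
\]
On the open subset $S$ of $\partial D$, the tangent vectors $u,v$ are orthogonal and have the same positive length, by Step 1. So $v=\epsilon\,\nu\times u$ for a locally constant function $\epsilon:S\to\{\pm1\}$, and therefore $w\times\nu=i\epsilon w$. Now \eqref{eq:zero} becomes
\[
  0=\int_Sw'\cdot(w\times\nu)\,d\sigma
   =i\int_S\epsilon\,w\cdot w'\,d\sigma
   =i\int_S\epsilon f\,\II(w,w)\,d\sigma.
\]
Here $f$ is arbitrary, while $w$, $S$ and $\epsilon$ do not depend on $f$. Thus on $S$,
\[
  0=\II(w,w)=\II(u,u)-\II(v,v)+2i\,\II(u,v).
\]
So $\II$ is a multiple of the identity in the orthonormal frame $u/|u|$, $v/|v|$.

\smallskip
\textbf{Step 3: $S$ is dense in $\partial D$.}
Otherwise $w$ vanishes on $B\cap\partial D$ for some open ball $B$ centered on $\partial D$. Extend $w$ by zero to the connected open set $D\cup B$. The extension is locally in $H^1$ and solves $\curl w=\lambda w$. It is therefore divergence-free and solves $-\Delta w=\lambda^2w$, so it is real-analytic. As it vanishes on $B\setminus\bar D$, it vanishes identically, a contradiction.

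\smallskip
The umbilic points form a closed set, so Steps 2 and 3 prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The spectrum is discrete, so every embedding with a multiple nonzero eigenvalue lies in $\mathcal B_I$ for some $I$ with rational endpoints. It suffices to show that each $\mathcal B_I$ is nowhere dense.

First, $\mathcal B_I$ has empty interior. Suppose that $\Phi$ is an interior point. Choose Cartesian coordinates in which a piece of $\partial D_\Phi$ is a graph $x_3=h(x_1,x_2)$ with $h(0)=0$ and $dh(0)=0$. The origin is umbilic exactly when the Hessian of $h$ at $0$ is a multiple of the identity. Composing $\Phi$ with $x\mapsto(x_1,x_2,x_3+sx_1^2)$ adds $\operatorname{diag}(2s,0)$ to this Hessian. So the origin is umbilic for at most one $s$, whereas Proposition~\ref{prop:umbilic} makes it umbilic for all small $s$.

Next, let $\mathcal O_I\supset\mathcal B_I$ be the set of $\Phi$ for which the endpoints of $I$ are not eigenvalues and $\dim E_I(\Phi)\ge2$. It is open by Lemma~\ref{lem:dependence}(a). The set $\mathcal O_I\setminus\mathcal B_I$ consists of those $\Phi\in\mathcal O_I$ with at least two distinct eigenvalues in $I$. It is also open, by the same lemma applied to small disjoint intervals around two such eigenvalues. Thus $\mathcal B_I$ is relatively closed in an open set and has empty interior, so it is nowhere dense.
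\end{proof}

\begin{remark}\label{rem:kernel}
By Hodge theory \cite[Chapter 2]{Sc}, each class in $H^1_{dR}(\bar D_\Phi,\mathbb C)$ is represented by exactly one curl-free field in $L^2_\partial(D_\Phi)$. Hence
\[
  \dim\ker\curl_{L_\Phi}
  =\dim\{c\in H^1_{dR}(\bar D_0,\mathbb C):c|_{\partial D_0}\in L\}
\]
for every $\Phi$. If this number is at most one, Theorem~\ref{thm:main} shows that the entire spectrum is generically simple. Otherwise $0$ is a multiple eigenvalue for every $\Phi$. For the zero-flux Lagrangian, which is the image of the restriction map, the number equals $b_1(D_0)$. The operator of Yoshida and Giga is the part of this $\curl_L$ orthogonal to its kernel, so its entire spectrum is generically simple for every $D_0$.
\end{remark}

\end{document}
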